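\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\mP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Slepian Inequality Across Thresholds and the Effective Number of Tests in Correlated Statistical Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thresholding a smoothed image requires the distribution of the maximum of many correlated normal statistics. We prove an extension of Slepian's inequality in which the threshold changes together with the correlations. It shows that the high-level limit of Pickands--Piterbarg and H\"usler--Reiss theory is an upper bound at every level, for any index set in any dimension, whenever the correlations dominate a Gaussian kernel. The bound identifies an effective number of tests, the Wills functional of the search region. For the kernel itself, we prove that the maximum behaves like that of this many independent normals, uniformly over regions of bounded metric dimension. Consequences include closed-form thresholds on voxel lattices and a smoothing and thresholding algorithm with finite-sample familywise error control.
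\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{ctivation} in functional Magnetic Resonance Imaging (fMRI) is usually located by smoothing a statistical parametric map (SPM) and reporting the voxels above a level $u$. Without activation, the standardized map is modeled as $X\sim\mathcal N_n(0,R)$, where $R=(r_{ij})$ is a correlation matrix. Write $\phi$, $\Phi$ and $\Pb=1-\Phi$ for the standard normal density, distribution function and tail. The familywise error rate (FWER) and the \emph{effective number of tests} are
\[
F_R(u)=\mP\big(\max_iX_i>u\big),\qquad N_R(u)=F_R(u)/\Pb(u).
\]
The same quantities govern scan statistics and simultaneous confidence bands. When the signal is weak, we need a bound on $N_R(u)$ that is both valid at the level used and close to the truth.

\subsection{Thresholding a Smoothed Map}
Almod\'ovar-Rivera and Maitra~\cite{fast} base their FAST algorithms on the inequality $\mP(\max_i X_i\le u)\ge\Phi(u/\varrho)^n$ for certain circulant $R$, where $\varrho$ is the row sum of $R^{1/2}$. Their aim is a threshold that accounts for spatial correlation. However, $\varrho^2$ is the row sum of $R$. So smoothing raises the threshold given by this inequality, while it lowers the true quantile.

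We obtain a sharp replacement. Let $\lambda(u)=\phi(u)/\Pb(u)$, and for finite $Y\subset\R^m$ let
\[
W(Y)=(2\pi)^{-m/2}\int_{\R^m}e^{-\operatorname{dist}(z,Y)^2/2}\,dz
\]
be its Wills functional~\cite{hadwiger,vitale}. Suppose that $r_{ij}\ge e^{-|x_i-x_j|^2/2}$ for a set of points $S=\{x_1,\dots,x_n\}$ in a Euclidean space of any dimension. We prove that
\begin{equation}\label{main}
\mP\big(\max_iX_i>u\big)\le\Pb(u)\,W\big(\lambda(u)S\big)\qquad\text{for every }u\in\R .
\end{equation}
No stationarity, smoothness or regularity of the region is needed. When the correlations equal the kernel, we also prove that
\begin{equation}\label{main2}
\mP\big(\max_iX_i\le u\big)=\Phi(u)^{W(\lambda(u)S)}+o(1)\qquad(u\to\infty),
\end{equation}
uniformly over all sets $S$ of bounded metric dimension, whatever their size, shape or spacing.

\subsection{Background and Current Practices}
Random field theory approximates the FWER by the expected Euler characteristic of the excursion set~\cite{worsley,adler}. The approximation is justified at high levels for smooth fields on regular regions~\cite{tta}. On voxel lattices it is observed to be conservative~\cite{nichols,eklund}, which has prompted work with interpolated fields~\cite{surf}. Nichols and Hayasaka~\cite{nichols} documented the limitations of a single equivalent number of independent tests. The number in \eqref{main2} depends on the level.

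Rough and discretely sampled fields are treated by the limit theorems of Pickands and Piterbarg~\cite{pickands,piterbarg,piterbarg2}, and triangular arrays by that of H\"usler and Reiss~\cite{hr}. The functional $W$ appears in these results as a limit when $u\to\infty$. Inequality \eqref{main} says that, with the scale $\lambda(u)$, the limit is approached from below. Vitale~\cite{vitale} and Mourtada~\cite{mourtada} relate $W$ to exponential moments of Gaussian suprema. A Chernoff bound obtained in that way loses a factor of order $u$, even for one variable.

Bounds at finite levels are known for smooth fields through Rice formulas~\cite{aw,ap}. The closest earlier result on lattices is the bound of Taylor, Worsley and Gosselin~\cite{dlm} by the expected number of discrete local maxima. It already bridges the Bonferroni and random field regimes for separable stationary correlations. We claim no numerical gain over it in that setting. What \eqref{main} adds is one formula for arbitrary index sets and for smooth or rough fields, with the uniform exactness \eqref{main2}.

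Our tool is a comparison inequality. Slepian's inequality~\cite{slepian} allows the correlations to decrease at a fixed level. Ours allows them to increase, provided that the level rises with them. Its proof starts from Plackett's identity~\cite{plackett} and the known monotonicity of the density of the maximum divided by $\phi$~\cite{cck}. Identities among the faces of Gaussian polyhedra are also used in recent high-dimensional central limit theorems~\cite{lopes,gap}. In particular, \cite{gap} weights ridges so that their contributions combine at faces of codimension three, which resembles step \eqref{heron} below.

Section~\ref{theory} develops the theory and an algorithm. Section~\ref{perf} evaluates the bounds on an fMRI grid, and Section~\ref{disc} discusses their scope.

\section{Theory and Methods}\label{theory}
\subsection{Preliminaries}
Since $1/\lambda(v)=\int_0^\infty e^{-vx-x^2/2}dx$, the function
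\[
\chi(v)=1-\frac v{\lambda(v)}=\int_0^\infty xe^{-vx-x^2/2}\,dx
\]
is positive and decreasing, and
\begin{equation}\label{mills}
\chi'=v\chi-1/\lambda,\qquad \lambda'=\lambda(\lambda-v)>0 .
\end{equation}
We also use the standard bounds $v<\lambda(v)<v+1/v$ for $v>0$.

Let $Z$ be standard normal in $\R^m$. Completing the square, and then splitting $\R^m$ into Voronoi cells, gives
\begin{equation}\label{wills}
W(Y)=\E\max_{y\in Y}e^{\ip yZ-|y|^2/2}
=\sum_{t\in Y}\mP\big(\ip{s-t}Z\le\tfrac12|s-t|^2\text{ for all }s\in Y\big).
\end{equation}
So $W(Y)$ depends only on the distances in $Y$, and $1\le W(Y)\le|Y|$. It increases under inclusion and dilation. It is submodular, and it is multiplicative over Cartesian products.

Now let $R$ be nonsingular and let $H$ be the distribution function of $X$. For a set $\sigma$ of indices, let $w_\sigma(v)$ be the mixed partial derivative of $H$ in the coordinates of $\sigma$, evaluated at $v\one$. It is the density of $X_\sigma$ at $v\one$ times the conditional probability that all other coordinates are at most $v$. Hence $w_\sigma\ge0$. The maximum has density $p=\sum_iw_i$, and Plackett's identity~\cite{plackett} reads
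\begin{equation}\label{plackett}
\partial F_R(u)/\partial r_{ij}=-w_{ij}(u),\qquad i<j .
\end{equation}

\subsection{Theoretical Development}
We first bound the sensitivity of $F_R$ to the correlations by its sensitivity to the level.

\begin{lemma}\label{key}
For every nonsingular correlation matrix $R$ and every $u\in\R$,
\[
(\lambda(u)-u)\sum_{i<j}(1-r_{ij}^2)\,w_{ij}(u)\le\lambda(u)F_R(u)-p(u).
\]
In particular, $p(u)\le\lambda(u)$.
\end{lemma}

\begin{proof}
Regress each $X_k$, $k\notin\sigma$, on $X_\sigma$. Let $\xi_k$ be the residual and let $m_k=R_{k\sigma}R_{\sigma\sigma}^{-1}\one$. Then $w_\sigma(v)$ is the density of $X_\sigma$ at $v\one$ times $\mP(\xi_k\le(1-m_k)v\text{ for all }k\notin\sigma)$. Differentiating,
\begin{equation}\label{face}
w_\sigma'=-v\,(\one^\top R_{\sigma\sigma}^{-1}\one)\,w_\sigma+\sum_{k\notin\sigma}(1-m_k)\,w_{\sigma\cup\{k\}} .
\end{equation}
Put
\[
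B=\sum_{i<j}(1-r_{ij}^2)w_{ij},\qquad C=2\sum_{i<j}(1-r_{ij})w_{ij},
\]
so that $0\le B\le C$. For $\sigma=\{i\}$ we have $m_k=r_{ik}$. Summing \eqref{face} over $i$ gives $p'=-vp+C$, that is,
\begin{equation}\label{first}
C=\phi\cdot(p/\phi)' .
\end{equation}

For $\sigma=\{i,j\}$ we have $\one^\top R_{\sigma\sigma}^{-1}\one=2/(1+r_{ij})$ and $m_k=(r_{ik}+r_{jk})/(1+r_{ij})$. Therefore
\[
B'=-vC+\sum_{i<j}\ \sum_{k\ne i,j}(1-r_{ij})(1+r_{ij}-r_{ik}-r_{jk})\,w_{ijk}.
\]
Single terms of the last sum can be negative. Fix a triple and write $x=1-r_{ij}$, $y=1-r_{ik}$ and $z=1-r_{jk}$. The total coefficient of $w_{ijk}$ is
\begin{equation}\label{heron}
x(y+z-x)+y(z+x-y)+z(x+y-z).
\end{equation}
Now $\sqrt x,\sqrt y,\sqrt z$ are the side lengths of the triangle in $L^2$ with vertices $X_i/\sqrt2$, $X_j/\sqrt2$, $X_k/\sqrt2$. By Heron's formula, \eqref{heron} is $16$ times its squared area. Hence $B'\ge-vC$.

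Using $\chi>0$, $\chi'<0$ and $B\le C$, and then \eqref{mills} and \eqref{first}, we get
\[
(\chi B)'\ge(\chi'-v\chi)\,C=-C/\lambda=-\Pb\cdot(p/\phi)' .
\]
As $v\to\infty$ we have $\chi B\to0$, while $p/\phi\le n$. Integration by parts yields
\[
\chi(u)B(u)\le\int_u^\infty\Pb\cdot(p/\phi)'\,dv=F_R(u)-\frac{p(u)}{\lambda(u)} .
\]
Multiplying by $\lambda(u)$ finishes the proof.
\end{proof}

\begin{theorem}\label{compare}
Let $R(\theta)$ be a continuously differentiable path of correlation matrices, and let $u(\theta)$ be continuously differentiable and nondecreasing. Suppose that
\begin{equation}\label{cond}
\frac{dr_{ij}}{d\theta}\le(1-r_{ij}^2)\,\frac d{d\theta}\log\lambda(u(\theta))\qquad\text{for all }i\ne j .
\end{equation}
Then $N_{R(\theta)}(u(\theta))$ is nondecreasing in $\theta$.
\end{theorem}

\begin{proof}
Suppose first that every $R(\theta)$ is nonsingular. We have $\partial N_R/\partial u=(\lambda F_R-p)/\Pb$. By \eqref{plackett} and Lemma~\ref{key},
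\[
\Pb(u)\,\frac{dN}{d\theta}\ge\sum_{i<j}w_{ij}(u)\Big[(1-r_{ij}^2)(\lambda(u)-u)\frac{du}{d\theta}-\frac{dr_{ij}}{d\theta}\Big].
\]
Each bracket is nonnegative by \eqref{mills} and \eqref{cond}. In general, the path $(1-\varepsilon)R(\theta)+\varepsilon I$ is nonsingular and still satisfies \eqref{cond}. Let $\varepsilon\to0$.
\end{proof}

For constant $u$ this is Slepian's inequality. When $|r_{ij}|<1$, condition \eqref{cond} says that $\lambda(u)^2(1-r_{ij})/(1+r_{ij})$ does not decrease. We can now carry a problem at a finite level all the way to its limit at infinity.

\begin{theorem}\label{bound}
Let $X\sim\mathcal N_n(0,R)$, where $R$ is a correlation matrix, and let $S=\{x_1,\dots,x_n\}\subset\R^m$ satisfy $r_{ij}\ge e^{-|x_i-x_j|^2/2}$ for all $i,j$. Then
\[
\mP\big(\max_iX_i>u\big)\le\Pb(u)\,W\big(\lambda(u)S\big)\qquad\text{for every }u\in\R .
\]
Moreover, $W$ is the smallest function of finite sets for which this statement holds.
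\end{theorem}

\begin{proof}
Coinciding points carry equal variables, so assume that the points are distinct. Put $y_i=\lambda(u)x_i$ and $Y=\{y_1,\dots,y_n\}$. For $v\ge u$, let $G(v)$ have entries
\[
g_{ij}(v)=\exp\Big(-\frac{|y_i-y_j|^2}{2\lambda(v)^2}\Big).
\]
This is a correlation matrix, and $N_R(u)\le N_{G(u)}(u)$ by Slepian's inequality. Also
\[
g_{ij}'=-2g_{ij}\log g_{ij}\cdot(\log\lambda)'\le(1-g_{ij}^2)(\log\lambda)',
\]
because $x\le\sinh x$ for $x=-\log g_{ij}\ge0$. By Theorem~\ref{compare}, $N_{G(v)}(v)$ is nondecreasing in $v$.

Its limit is the classical one~\cite{piterbarg,hr}, and we include the computation. Let $X\sim\mathcal N_n(0,G(v))$. Ties have probability zero, so
\[
N_{G(v)}(v)=\sum_i\mP(X_j\le X_i\text{ for all }j\mid X_i>v).
\]
Fix $i$ and write $X_j=g_{ij}X_i+\xi_j$, with $\xi$ independent of $X_i$. With $\lambda=\lambda(v)$, the event in the $i$th term is
\[
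\lambda\xi_j\le\lambda^2(1-g_{ij})\,X_i/\lambda\qquad\text{for all }j\neq i .
\]
Let $v\to\infty$. Given $X_i>v$, the right side tends in probability to $|y_j-y_i|^2/2$. The left sides have covariances $\lambda^2(g_{jk}-g_{ij}g_{ik})\to\ip{y_j-y_i}{y_k-y_i}$. By \eqref{wills}, $N_{G(v)}(v)\to W(Y)$, which proves the inequality.

Any other valid function is at least $N_{G(v)}(v)$ at $Y$ for every $v$. It is therefore at least $W(Y)$.
\end{proof}

That minimality argument keeps $Y$ fixed, so the exceedance probability tends to zero. We next prove exactness when the region is large enough for it to stay of order one. Call a finite set $S$ \emph{$K$-regular} if, whenever $0<\eta\le\rho$, each $\eta$-separated subset of $S$ has at most $(K\rho/\eta)^K$ points within distance $\rho$ of any point of $S$. This bounds the Assouad dimension. It is preserved under dilation and under taking subsets. Every finite subset of $\R^d$ is $K$-regular with $K=\max(3,d)$.

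\begin{theorem}\label{exact}
For finite $S$, let $(X_s)_{s\in S}$ be centered normal with covariance $e^{-|s-t|^2/2}$. For every $K$,
\[
\lim_{u\to\infty}\ \sup_S\ \Big|\mP\big(\max_{s\in S}X_s\le u\big)-\Phi(u)^{W(\lambda(u)S)}\Big|=0,
\]
where the supremum is over all $K$-regular subsets of all Euclidean spaces.
\end{theorem}

\begin{proof}
Fix $\varepsilon\in(0,1/4)$ and put $Y=\lambda(u)S$ and $A=\Pb(u)W(Y)$. We show that, for $u\ge u_0(K,\varepsilon)$,
\begin{equation}\label{sandwich}
e^{-(1+3\varepsilon)A}\le\mP\big(\max_SX\le u\big)\le e^{-(1-2\varepsilon)A}+\varepsilon .
\end{equation}
This suffices, since $-\log\Phi(u)\sim\Pb(u)$ and $\sup_{A\ge0}|e^{-cA}-e^{-A}|\to0$ as $c\to1$. All constants below depend only on $K$ and on parameters chosen before them.

\emph{Step 1: a net.} Let $Y_0$ be a maximal $\rho_0$-separated subset of $Y$. By regularity we can fix $\rho_0\ge1$ so that $\sum_{s\in Y_0\setminus\{t\}}\Pb(|s-t|/2)\le1/2$ for all $t\in Y_0$. Then \eqref{wills} gives
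\begin{equation}\label{count}
|Y_0|\le2W(Y_0)\le2W(Y).
\end{equation}
Let $Y_1$ be a maximal $\eta$-separated subset of $Y$, where $\eta\le1/2$, and let $\pi y$ be a point of $Y_1$ nearest to $y$. Assign each point of $Y_1$ to a nearest point of $Y_0$, and assign $y$ to the same point as $\pi y$. This divides $Y$ into at most $|Y_0|$ \emph{cells}. Each cell is closed under $\pi$ and lies within $\rho_0+1$ of its center in $Y_0$.

Translate a cell $U$ so that its center is the origin, and write $L_y=e^{\ip yZ-|y|^2/2}$. Then
\[
\max_UL_y-\max_{U\cap Y_1}L_y\le\max_UL_y\cdot\Big(\max_U|\ip{y-\pi y}Z|+(\rho_0+1)\eta\Big).
\]
Both $U$ and $\{y-\pi y:y\in U\}$ have covering numbers at scale $\rho\le1$ that are bounded by a fixed polynomial in $1/\rho$. The second set has radius at most $\eta$. Dudley's entropy bound and the Borell--TIS inequality~\cite[Theorems 1.3.3 and 2.1.1]{adler} bound the $L^2$ norms of the two factors by $c$ and $c\eta\sqrt{\log(1/\eta)}$, with $c=c(K)$. So $W(U)\le c$, and we can fix $\eta$ such that $W(U)-W(U\cap Y_1)\le\varepsilon/2$ for every cell.

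Over a union of cells, the difference of the two maxima is at most the sum of the differences. By \eqref{count}, every partition of $Y$ into unions of cells $U_k$ satisfies
\begin{equation}\label{net}
\sum_k\big[W(U_k)-W(U_k\cap Y_1)\big]\le\varepsilon W(Y).
\end{equation}
In particular $W(Y_1)\ge(1-\varepsilon)W(Y)$. Note also that $|Y_1|$ is at most a constant times $W(Y)$.

\emph{Step 2: the lower bound.} For any such partition, \eqref{wills} and a union bound give
\begin{equation}\label{cut}
\sum_kW(U_k\cap Y_1)-W(Y_1)\le\sum\Pb(|s-t|/2),
\end{equation}
where the last sum is over ordered pairs of $Y_1$ in different parts. Fix $D$ so large that the pairs whose centers are more than $D$ apart contribute at most $\varepsilon W(Y)/2$.

We group the centers by the standard ball-growing procedure, with a parameter $\gamma>0$. Pick a remaining center $t$. Let $n_j$ be the number of remaining centers within distance $jD$ of $t$. Take the least $j\ge0$ with $n_{j+1}\le(1+\gamma)n_j$, remove these $n_j$ centers as a group, and repeat. Since $n_j$ grows at most polynomially, the groups have bounded size.

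If two centers within distance $D$ fall in different groups, the later one is among the $n_{j+1}-n_j$ centers next to the earlier group. These numbers add up to at most $\gamma|Y_0|$, and each center has boundedly many others within distance $D$. So we can fix $\gamma$ such that \eqref{cut} is at most $\varepsilon W(Y)$ for the resulting partition.

With \eqref{net} we obtain $\sum_kW(U_k)\le(1+2\varepsilon)W(Y)$, and each $W(U_k)$ is bounded. The correlations are positive, so Slepian's inequality lets us make the parts independent. For large $u$, Theorem~\ref{bound} then gives
\[
\mP\big(\max_SX\le u\big)\ge\prod_k\big(1-\Pb(u)W(U_k)\big)\ge e^{-(1+3\varepsilon)A}.
\]

\emph{Step 3: the upper bound.} For $0<\tau\le1/4$, \eqref{wills} gives
\[
W(Y_1)-W((1-2\tau)Y_1)\le\tau\sum_{s,t\in Y_1}|s-t|\,\phi(|s-t|/4).
\]
The sum is at most a constant times $W(Y)$. Fix $\tau$ such that $W((1-2\tau)Y_1)\ge W_*:=(1-2\varepsilon)W(Y)$.

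Let $S_1=Y_1/\lambda(u)$, and let $Q$ be the distribution function of $\max_{S_1}X$. Fix $t\in S_1$ and $v\ge u$, and put $z_s=|s-t|^2/2$. Expanding $e^{\ip{s-t}{s'-t}}$ in its power series shows that the field can be realized as
\[
X_s=e^{-z_s}\big(X_t+\ip{s-t}Z\big)+g_s ,
\]
with $X_t$, $Z$ and the centered Gaussian vector $g$ independent. Here
\[
\operatorname{Var}g_s=1-e^{-2z_s}(1+2z_s)\le\min(1,2z_s^2)\le8(1-e^{-z_s})^2 .
\]
Let $\kappa(z)=1-e^{-z}(1+(1-\tau)z)$, which is at least $\tau(1-e^{-z})$. Consider the independent events
\[
D_t=\{\ip{s-t}Z\le(1-\tau)vz_s\text{ for all }s\in S_1\},\qquad
E_t=\{g_s\le v\kappa(z_s)\text{ for all }s\in S_1\}.
\]
If $X_t=v$ and both occur, then $X_s\le v$ throughout $S_1$. Hence
\begin{equation}\label{density}
Q'(v)\ge\phi(v)\sum_{t\in S_1}\mP(D_t)\,\mP(E_t).
\end{equation}
For large $u$ we have $(1-\tau)v\ge(1-2\tau)\lambda(u)$, so $\sum_t\mP(D_t)=W((1-\tau)vS_1)\ge W_*$.

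We now bound $\mP(E_t)$. Each $o(1)$ below is uniform in $S$, $t$ and $v\ge u$. For $\rho\ge v$, the set $S_1$ has at most $(2Kv\rho/\eta)^K$ points within distance $\rho$ of $t$. Each constraint in $E_t$ fails with probability at most $\Pb(\tau v/\sqrt8)$. So those with $|s-t|\le v$ all hold with probability $1-o(1)$.

A union bound also shows that, with probability $1-o(1)$, we have $|X_t+\ip{s-t}Z|\le2z_s$ for all $s\in S_1$ with $|s-t|>v$. On that event, and for large $u$, failure of the constraint at such an $s$ implies
\[
X_s>v-e^{-z_s}\big(v(1+z_s)+2z_s\big)\ge v-v^{-2}.
\]
Thus $\mP(E_t)\ge Q(v-v^{-2})-o(1)$. Lemma~\ref{key} gives $Q'\le\lambda$, so $\mP(E_t)\ge Q(v)-\varepsilon$ for large $u$.

By \eqref{density}, $Q'\ge\phi\,W_*(Q-\varepsilon)$ on $[u,\infty)$. So $(Q-\varepsilon)e^{W_*\Pb}$ is nondecreasing there, with limit $1-\varepsilon$. Therefore $\mP(\max_SX\le u)\le Q(u)\le\varepsilon+e^{-W_*\Pb(u)}$, which completes \eqref{sandwich}.
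\end{proof}

Suppose, in the setting of Theorem~\ref{exact}, that thresholds $u\to\infty$ are chosen to make the right side of \eqref{main} equal to $\alpha$. Their FWER is always at most $\alpha$, and it tends to $1-e^{-\alpha}$. For $\alpha=0.05$ the limit is $0.0488$.

We now specialize to a finite mask $V\subset\mathbb Z^d$. Assume that
\begin{equation}\label{lattice}
r_{kl}\ge\exp\Big(-\frac12\sum_{a=1}^d\delta_a^2(k_a-l_a)^2\Big),\qquad k,l\in V .
\end{equation}
The right side corresponds to a smoothing kernel whose full width at half maximum (FWHM) is $\sqrt{4\log2}/\delta_a$ voxels along axis $a$.

Call $V$ \emph{solid} if, with each $k$, it contains all lattice points of the box with corners $0$ and $k$. Boxes containing the origin and digitized axis-aligned ellipsoids centered there are examples. The union of these boxes is a disjoint union of half-open lattice cells. There is one cell for each $k\in V$, spanned by the axes in $J(k)=\{a:k_a\ne0\}$. Intrinsic volumes are additive, and only the top one of a half-open cell is nonzero. So for $d\le3$ the random field $p$-value~\cite{worsley} of a solid mask is
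\[
P_{\rm RF}(u)=\sum_{k\in V}e_{|J(k)|}(u)\prod_{a\in J(k)}\frac{\delta_a}{\sqrt{2\pi}},\qquad
(e_0,e_1,e_2,e_3)=\big(\Pb,\ \phi,\ u\phi,\ (u^2-1)\phi\big).
\]

\begin{corollary}\label{voxels}
Assume \eqref{lattice} and put $q_a=2\Phi(\lambda(u)\delta_a/2)-1$.

(a) Let $\nu_a(k)\in\{0,1,2\}$ count the neighbors of $k$ in $V$ along axis $a$. Then
\begin{equation}\label{mask}
N_R(u)\le\sum_{k\in V}\prod_{a=1}^d\Big(1-\frac{\nu_a(k)}2(1-q_a)\Big).
\end{equation}
For an $n_1\times\dots\times n_d$ box, the right side is $\prod_a(1+(n_a-1)q_a)$.

(b) If $V$ is solid, $d\le3$, $u\ge2$ and each FWHM is at most $u^2/3$ voxels, then $F_R(u)\le P_{\rm RF}(u)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{bound} with $x_k=(\delta_ak_a)_a$. For (a), keep only the constraints in \eqref{wills} that come from axis neighbors.

For (b), add the slices of $V$ perpendicular to axis $d$ in order of their distance from the origin. Each new slice has a copy of itself next to it among the points already present. By submodularity and multiplicativity, it raises $W$ by at most $q_d$ times its own Wills functional. The slices are solid, so induction on $d$ gives
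\[
N_R(u)\le\sum_{k\in V}\prod_{a\in J(k)}q_a .
\]

We compare this with $P_{\rm RF}$ term by term. For $z\ge0$ we have $(1+z)^{4/3}\le e^z(1+z/3)$. Taking $z=x^2/2$ and comparing derivatives shows that $\int_0^xe^{-y^2/2}dy\le x(1+x^2/2)^{-1/3}$ for $x\ge0$. The assumption on the FWHM gives $\delta_a^2\ge24/u^4$. With $\lambda=\lambda(u)$, it follows that
\[
q_a\le\lambda b\,\frac{\delta_a}{\sqrt{2\pi}},\qquad b=(1+3\lambda^2/u^4)^{-1/3}\le1 .
\]
It remains to check that $\lambda^2b^3\le u^2-1$ and $\lambda b^2\le u$. Put $s=u^2$. Since $\lambda\le u+1/u$,
\[
\frac1{\lambda^2b^3}\ge\frac s{(s+1)^2}+\frac3{s^2}\ge\frac1{s-1}.
\]
The last step is equivalent to $2s^2-3s-3\ge0$, which holds for $s\ge4$. Finally, $(\lambda b^2)^3=(\lambda^2b^3)^2/\lambda\le u^3$.
\end{proof}

At $u=5$, part (b) proves that voxelwise random field inference is conservative for every FWHM up to eight voxels.

\subsection{Adaptive Smoothing and Thresholding with Error Control}
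Let $\Gamma(k,\sigma)=\mu(k,\sigma)+X(k,\sigma)$ be the standardized SPM at voxel $k\in V$ and bandwidth $\sigma$. The bandwidths form a finite geometric grid, which may be arbitrarily fine. We take $X$ to be white noise on $\R^d$ smoothed by a Gaussian kernel with standard deviation $\sigma$. This is the scale-space model of Siegmund and Worsley~\cite{sw}, with correlation
\begin{equation}\label{scale}
\big(\cosh\log(\sigma/\sigma')\big)^{-d/2}\exp\Big(-\frac{|k-k'|^2}{2(\sigma^2+\sigma'^2)}\Big).
\end{equation}
\begin{enumerate}
\item \emph{Initial Setup}. Split the bandwidths into bands, and let $\sigma_j$ be the smallest bandwidth in band $j$. Within band $j$ put
\[
x(k,\sigma)=\big(k/(\sqrt2\sigma_j),\ \sqrt{d/2}\,\log\sigma\big).
\]
Let $T$ be the set of all pairs $(k,\sigma)$.
\item \emph{Iterative Steps}. With $T_j$ the part of $T$ in band $j$, compute
\[
u(T)=\inf\Big\{u:\ \Pb(u)\sum_jW\big(\lambda(u)\,x(T_j)\big)\le\alpha\Big\},
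\]
where $W(\emptyset)=0$. Declare active the pairs in $T$ with $\Gamma(k,\sigma)>u(T)$, and remove them from $T$.
\item \emph{Termination}. Stop when no pair is removed.
\end{enumerate}

\begin{corollary}\label{fwer}
For every $\mu$, the probability that some pair with $\mu(k,\sigma)\le0$ is declared active is at most $\alpha$. This remains true if $W$ is replaced by any upper bound.
\end{corollary}

\begin{proof}
Since $\log\cosh y\le y^2/2$, the correlation \eqref{scale} is at least $e^{-|x(k,\sigma)-x(k',\sigma')|^2/2}$ within each band. Let $T^0=\{\mu\le0\}$, which we may assume nonempty. By Theorem~\ref{bound} and a union bound over bands, $\max_{T^0}X\le u(T^0)$ with probability at least $1-\alpha$.

The rest is the usual step-down argument~\cite{rw}. While $T\supset T^0$, the threshold used is at least $u(T^0)$. So on this event no member of $T^0$ is ever removed.
\end{proof}

The guarantee is simultaneous over bandwidths. The analyst may therefore select them from the data in any way, and differently at different voxels. Formula \eqref{mask} in dimension $d+1$ supplies an upper bound on $W$ that can be evaluated in linear time.

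\subsubsection*{Comments}
\paragraph{Correlation structure} Condition \eqref{lattice} holds for the circulant matrix of a wrapped Gaussian kernel, as one sees by pairing opposite periodic images.

It also holds for every scale mixture $r(k)=\E\exp(-\Lambda\sum_ac_ak_a^2)$ with $\Lambda\ge0$ and $c_a>0$, when $e^{-\delta_a^2/2}$ is the lag-one correlation on axis $a$. Indeed, Chebyshev's association inequality and Jensen's inequality give $r(k)\ge\prod_a(\E e^{-\Lambda c_a})^{k_a^2}$ for $k\in\mathbb Z^d$. This covers the exponential and Mat\'ern models, and the heavy-tailed Gaussian-plus-exponential model fitted to fMRI noise in~\cite{cox}.

For an arbitrary $R$, put $g_{ij}=e^{-|x_i-x_j|^2/2}$. Integrate \eqref{plackett} along the segment from $(g_{ij})$ to $R$, and bound $w_{ij}$ by the bivariate density. This usual normal comparison shows that \eqref{main} holds after adding
\[
\frac1{2\pi}\sum_{i<j}(\arcsin g_{ij}-\arcsin r_{ij})_+\,e^{-u^2/(1+g_{ij})} .
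\]

\paragraph{Continuous and rough fields} Theorem~\ref{bound} extends to separable processes by taking suprema over finite subsets. For $0<\beta\le2$, the function $2|s-t|^\beta$ is a squared Hilbert distance. So a standardized process with correlation at least $e^{-|s-t|^\beta}$ satisfies
\[
\mP\Big(\sup_{[0,L]}X>u\Big)\le\Pb(u)\ \E\exp\sup_{0\le t\le\lambda(u)^{2/\beta}L}\big(\sqrt2B_{\beta/2}(t)-t^\beta\big)
\]
for all $u$ and $L$, where $B_{\beta/2}$ is fractional Brownian motion. As $u\to\infty$, the right side is equivalent to Pickands' formula~\cite{pickands}, constant included. Finite subsets of $\R^d$ are $K(d,\beta)$-regular in this distance. So Theorem~\ref{exact} applies to the correlation $e^{-|s-t|^\beta}$ on every mask and grid at once.

\paragraph{Sharpness of the comparison} For $n=2$ with correlation $r$, \eqref{plackett} and \eqref{first} give
\[
\frac{\partial N/\partial u}{-\partial N/\partial r}=2(1-r)\int_u^\infty\frac{\Pb(v)}{\Pb(u)}\exp\Big(-\frac{1-r}{1+r}\cdot\frac{v^2-u^2}2\Big)dv .
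\]
This is equivalent to $(1-r^2)(\lambda(u)-u)$ both as $r\to1$ with $u$ fixed and as $u\to\infty$ with $r$ fixed. So the rate in \eqref{cond}, which suffices for any number of variables, is already necessary for two variables in these limits.

\section{Performance Evaluations}\label{perf}
The speech experiment analyzed in~\cite{fast} was acquired on an $80\times80\times33$ grid. Table~\ref{tab} evaluates the formulas on the full grid at $u=5$. No simulation is involved. The Bonferroni bound ignores the smoothing, and the random field value is very conservative at low smoothness. Corollary~\ref{voxels}(a) is below both in each row.

\begin{table}[h]
\centering
\caption{Corrected $p$-values at $u=5$ for $211{,}200$ voxels.}\label{tab}
\begin{tabular}{ccccc}
\hline
FWHM (voxels) & $W$ & Bonferroni & Random field & Corollary~\ref{voxels}(a)\\
\hline
2 & $1.93\times10^5$ & 0.0605 & 0.270 & 0.0552\\
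4 & $8.04\times10^4$ & 0.0605 & 0.0350 & 0.0231\\
8 & $1.58\times10^4$ & 0.0605 & 0.00468 & 0.00453\\
\hline
\end{tabular}
\end{table}

\section{Discussion}\label{disc}
Theorem~\ref{compare} trades correlation against threshold at a rate that does not depend on the number of variables. It turns a limit from extreme value theory into an inequality at all levels. The resulting effective number of tests never exceeds the Bonferroni count, and Theorem~\ref{exact} shows that it describes the maximum uniformly over masks and sampling densities.

The results assume normal statistics and a known lower bound on their correlations. They do not cover $t$-maps with few degrees of freedom, or the error made in estimating the smoothness of the noise. Negative correlations are allowed in Theorem~\ref{compare}, but they enter \eqref{main} only through the additive correction above. Exactness is proved when the correlations equal the kernel, and the bound can be conservative when they are much larger. Corollary~\ref{fwer} concerns the smoothed signal and the algorithm given here, and makes no claim about the error rate of FAST itself. An analog of Lemma~\ref{key} for $t$-maps would be the most useful next step.

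\end{document}
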